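\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Can}{\mathcal{C}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Cryptanalysis for arbitrary subgroups of Thompson's groups]
{Cryptanalysis of the Shpilrain-Ushakov protocol for arbitrary subgroups of Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We break the Shpilrain-Ushakov key exchange for every choice of finitely generated commuting subgroups of Thompson's group $V$, and hence of $F$ and $T$. The attack is deterministic and takes time polynomial in the size of the public data and of one private key. It rests on an algorithm which solves the simultaneous conjugacy search problem in $V$ in time polynomial in the input and the size of a smallest conjugator. For fixed subgroups of $F$ we recover the shared key in time linear in the public data alone.
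\end{abstract}

\maketitle

\section{Introduction}

Several key exchange protocols hide a public element of a group by multiplying it on both sides by secret elements of two commuting subgroups $A$ and $B$. Shpilrain and Ushakov \cite{su} proposed such a protocol over Thompson's group $F$, with a particular family of subgroups $A_s,B_s$. Matucci \cite{mat} proved that for this family an eavesdropper always finds the shared key in time $O(M\log M)$, where $M$ is the length of the public element and of the private keys.

\medskip

That attack uses the fact that $A_s$ and $B_s$ are supported on the two sides of a single point. Other subgroups are discussed in \cite[Section 8]{mat}, where the general case is left open and non-transitive subgroups are suggested as a possible defence. One could also move to the larger Thompson groups $T$ and $V$. Computing in $V$ is still easy, but its elements need not preserve any order and it has many more commuting subgroups.

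\medskip

We show that none of these changes protects against polynomial time attacks. A single deterministic algorithm recovers the shared key for all finitely generated commuting subgroups of $V$, in time polynomial in the size of the public data and of one private key (Theorem \ref{thm:V}). The private key cannot be omitted from this bound, because in $V$ the shared key can be exponentially larger than the public data. For any fixed pair of subgroups of $F$ it can be omitted, and we obtain the optimal, linear, running time (Theorem \ref{thm:F}). The main tool is an algorithm for the simultaneous conjugacy search problem in $V$ (Theorem \ref{thm:search}). It also breaks the protocols of Ko-Lee et al.\ \cite{kolee} and of Anshel-Anshel-Goldfeld \cite{aag}, and the centralizer protocol of \cite{su2}, over every subgroup of $V$.

\medskip

Sections \ref{sec:protocol} and \ref{sec:groups} describe the protocol and the groups, and Section \ref{sec:results} states the results. In Section \ref{sec:graph} we attach a graph to a tuple of elements of $V$. We use it to find pieces of a conjugator in Section \ref{sec:pieces}, and we glue the pieces in Section \ref{sec:key}. Section \ref{sec:F} contains the attack for $F$. Section \ref{sec:comments} treats the other protocols and the size of the shared key.

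\subsection*{History and related works.}
Ruinskiy, Shamir and Tsaban \cite{rst2,rst3} gave heuristic attacks on the protocol of \cite{su}. The provable attacks of Tsaban \cite{tsaban} and of Myasnikov and Roman'kov \cite{mr} allow arbitrary subgroups, but need a faithful finite-dimensional representation, which Thompson's groups do not have. For conjugacy of single elements of $V$ see \cite{higman,bema,bdr}. Kassabov and Matucci \cite{kama} solved the simultaneous conjugacy problem in $F$. Their stair algorithm grows a conjugator from one germ, and Section \ref{sec:pieces} follows the same general plan, with counting arguments in place of the order of the interval. Orbit graphs of finitely generated subgroups of $V$ are known to be tree-like \cite{hsz,bdpr}, and Lemma \ref{lem:seed} uses the underlying fact that few edges leave the set of words with a given suffix. The use of double centralizers in Section \ref{sec:comments} is due to Tsaban \cite{tsaban}.

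\section{The Protocol}\label{sec:protocol}

\subsection*{Public Data.}
The parties agree on a group $G$, on $w\in G$, and on finite generating sets of subgroups $A,B\le G$ which commute elementwise.

\subsection*{Private Keys.}
Alice's secret is a pair $a_1\in A$, $b_1\in B$, and she publishes $u_1=a_1wb_1$. Bob's secret is a pair $a_2\in A$, $b_2\in B$, and he publishes $u_2=b_2wa_2$. The shared secret key is
\[
K=a_1u_2b_1=b_2u_1a_2.
\]

\subsection*{Eavesdropper's Data.}
Eve sees $w,u_1,u_2$ and the generators. Write $C_G(X)$ for the centralizer of $X$. We call $(a,b)$ an \emph{equivalent key} if $a\in C_G(B)$, $b\in C_G(A)$ and $awb=u_1$. Such a pair is all Eve needs, since
\[
au_2b=b_2(awb)a_2=K.
\]

A \emph{conjugator} from a tuple $g=(g_1,\dots,g_k)$ to a tuple $h=(h_1,\dots,h_k)$ is an element $x$ with $xg_ix^{-1}=h_i$ for all $i$. The following reduction is known; see for instance \cite{ktt}.

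\begin{lem}\label{lem:reduction}
Let $X,X'$ be tuples in $G$, let $w,u,a\in G$, and put $b=w^{-1}a^{-1}u$. Then $a\in C_G(X)$ and $b\in C_G(X')$ if and only if $a$ is a conjugator from $(X,wX'w^{-1})$ to $(X,uX'u^{-1})$.
\end{lem}

\begin{proof}
As $u=awb$, the equation $awzw^{-1}a^{-1}=uzu^{-1}$ is equivalent to $z=bzb^{-1}$.
\end{proof}

\section{The Groups $F$ and $V$}\label{sec:groups}

We refer to \cite{cfp} for background. Let $\Can=\{0,1\}^{\mathbb N}$. A \emph{word} is a finite, possibly empty, binary string. The \emph{cone} $[p]\subseteq\Can$ consists of the sequences which begin with the word $p$. A \emph{partial map} is a bijection between two clopen subsets of $\Can$ given by a finite table of rules $p\omega\mapsto q\omega$ $(\omega\in\Can)$. The partial maps with domain and range $\Can$ form the group $V$, with composition from right to left. Those which preserve the lexicographic order form $F$, and $F\le T\le V$. Binary expansions identify $F$ with the group $PL_2([0,1])$ of increasing piecewise linear homeomorphisms whose breakpoints are dyadic and whose slopes are powers of $2$.

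For a partial map $y$ and words $p,q$, we write $y(p)=q$ if $[p]\subseteq\dom y$ and $y(p\omega)=q\omega$ for all $\omega$. In this case $y^{-1}(q)=p$, and $y(ps)=qs$ for every word $s$. Put
\[
\Sing(y)=\{p : [p]\text{ meets }\dom y,\text{ but }y(p)\text{ is undefined}\},\qquad \|y\|=|\Sing(y)|.
\]
We call $\|y\|$ the \emph{size} of $y$. For a clopen set $E$ we put $\|E\|=\|\mathrm{id}_E\|$. This is the number of cones which meet both $E$ and its complement.

The set $\Sing(y)$ is closed under taking prefixes. We often use that a prefix-closed set of $m$ words contains no word of length $m$ or more, that there are exactly $m+1$ prefix-minimal words outside it, and that their cones partition $\Can$. For example, $E$ has at most $\|E\|+1$ maximal cones. The definitions also give
\begin{equation}\label{eq:sizes}
\|y^{-1}(E)\|\le\|y\|+\|E\|,\qquad \|E\cap E'\|\le\|E\|+\|E'\|,\qquad \|\Can\setminus E\|=\|E\|.
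\end{equation}

For $f\in V$, the size is the number of carets in either tree of the reduced tree pair of $f$. Thus $\|f^{-1}\|=\|f\|$ and $\|ff'\|\le\|f\|+\|f'\|$. In particular, a product of $m$ elements of a fixed finite set has size $O(m)$. Tables can be composed, inverted, restricted to clopen sets and compared in polynomial time.

\section{Parameters and Main Results}\label{sec:results}

Group elements are given as tree pairs. The \emph{total size} of a list of elements is the sum of $\|f\|+1$ over its members $f$. We assume nothing about how the subgroups or the keys are chosen.

\begin{thm}\label{thm:V}
Let $A,B$ be finitely generated commuting subgroups of $V$. From the eavesdropper's data, of total size $M$, a deterministic algorithm computes an equivalent key in $V$ and the shared key $K$ in time polynomial in $M+\|a_1\|$. Neither the algorithm nor the polynomial depends on $A$ and $B$.
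\end{thm}

The theorem applies to every platform $G\le V$, since $K$ does not depend on the group in which Eve computes. We deduce it from the following result.

\begin{thm}\label{thm:search}
There is a deterministic algorithm which takes tuples $g,h\in V^k$ and an integer $N\ge1$, runs in time polynomial in $N$ and the total size of the tuples, and returns a conjugator from $g$ to $h$ whenever there is one of size at most $N$.
\end{thm}

In the next statement time is measured on a random access machine, with unit cost for operations on $O(\log M)$ bits.

\begin{thm}\label{thm:F}
Fix finitely generated commuting subgroups $A,B$ of $G=F$. From $w,u_1,u_2$, of total size $M$, one can compute an equivalent key in $F$ and the shared key $K$ in time $O(M)$, whatever the size of the private keys. The implied constant depends on $A$ and $B$.
\end{thm}

The papers \cite{su,mat} measure an element by the length of its normal form in the generators $x_0,x_1,x_2,\ldots$ of $F$. A normal form of length $M$ whose indices are $O(M)$ has size $O(M)$.

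\section{The Graph of a Tuple}\label{sec:graph}

Fix $g,h\in V^k$ with $k\ge1$. After appending inverses to both tuples, we may assume that for each $i$ there is a $j$ with $g_j=g_i^{-1}$ and $h_j=h_i^{-1}$. Put
\[
\Sing(g)=\bigcup_i\Sing(g_i),\qquad n=k+\sum_i(\|g_i\|+\|h_i\|),
\]
so that $|\Sing(g)|+|\Sing(h)|<n$. Everything we define for $g$ applies equally to $h$. A set is \emph{$g$-invariant} if every $g_i$ preserves it. A \emph{partial conjugator} is a partial map $y$ with $g$-invariant domain on which $yg_i=h_iy$ for all $i$.

Let $\Gamma_g$ be the graph whose vertices are all the words, with an edge labelled $i$ from $p$ to $g_i(p)$ whenever $g_i(p)$ is defined. Write $\Gamma_g(p)$ for the component of $p$, and $|\Gamma_g(p)|$ for its number of vertices. Appending a word $s$ embeds $\Gamma_g(p)$ in $\Gamma_g(ps)$. An edge changes the length of a word by at most $n$, so we can explore up to $m$ vertices of $\Gamma_g(p)$ in time polynomial in $m$, $n$ and $|p|$.

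The \emph{weight} of a point $\xi\in\Can$ is
\[
\wt_g(\xi)=\sup\{|\Gamma_g(p)| : p\text{ is a prefix of }\xi\}\in\mathbb N\cup\{\infty\}.
\]
Every sequence of labels can be followed from a long enough prefix of $\xi$. Two paths from such a prefix end at the same word if and only if the corresponding products of the $g_i$ agree near $\xi$. Hence $\wt_g(\xi)$ is the number of germs at $\xi$ of elements of $\langle g_1,\dots,g_k\rangle$, including those which move $\xi$. It follows that
\begin{equation}\label{eq:weight}
\wt_h(y(\xi))=\wt_g(\xi)
\end{equation}
for every partial conjugator $y$ and every $\xi\in\dom y$.

A component $\Delta$ is \emph{closed} if it contains no word of $\Sing(g)$. Let $[\Delta]$ be the union of the cones of its words. If $\Delta$ is closed, then $\Delta s$ is a closed component for every $s$, so all points of $[\Delta]$ have weight $|\Delta|$. Moreover, the component of $ps$, for $p\in\Delta$, is $\Delta s$, and comparing shortest words shows that $\Delta s\ne\Delta$ when $s$ is nonempty. Therefore the cones of the words of $\Delta$ are pairwise disjoint, and for closed $\Delta,\Delta'$ the sets $[\Delta],[\Delta']$ are nested or disjoint.

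The points of small weight have the same description as for finite subgroups of $V$; compare \cite{higman,bleak}.

\begin{lem}\label{lem:light}
Let $\Theta\ge1$ and $H_g=\{\xi:\wt_g(\xi)>\Theta\}$. Then $H_g$ is clopen. In time polynomial in $n$ and $\Theta$ we can compute $H_g$, a list of pairwise non-isomorphic connected labelled graphs $\tau$ with at most $\Theta$ vertices, and an equivariant bijection
\[
\bigsqcup_\tau\ \tau\times\Can\longrightarrow\Can\setminus H_g
\]
given by finitely many rules $(v,r\omega)\mapsto p\omega$. Here $g_i$ acts on $\tau\times\Can$ by moving the first coordinate along the edge labelled $i$.
\end{lem}

\begin{proof}
Consider the words whose component is not closed and has at most $\Theta$ vertices. There are at most $n\Theta$ of them, they form a prefix-closed set, and we find them by exploring from $\Sing(g)$. Let $p$ be a minimal word outside this set. Either $|\Gamma_g(p)|>\Theta$, and then $[p]\subseteq H_g$, or $\Delta=\Gamma_g(p)$ is closed with at most $\Theta$ vertices, and then $[\Delta]$ misses $H_g$. The maximal sets $[\Delta]$ found in this way partition $\Can\setminus H_g$.

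An isomorphism between two components is determined by the image of one vertex, so we can sort these $\Delta$ into isomorphism types. Suppose that $\Delta_1,\dots,\Delta_m$ are those of type $\tau$. Choose isomorphisms $\theta_j\colon\tau\to\Delta_j$ and words $r_1,\dots,r_m$ whose cones partition $\Can$, and take the rules $(v,r_j\omega)\mapsto\theta_j(v)\omega$.
\end{proof}

\begin{lem}\label{lem:anchor}
If a $g$-invariant clopen set $E$ contains a point of weight greater than $\|E\|+1$, then $[p]\subseteq E$ for some $p\in\Sing(g)$.
\end{lem}

\begin{proof}
Suppose that there is no such $p$. By invariance, every word whose cone lies in $E$ then has a closed component $\Delta$ with $[\Delta]\subseteq E$. Let $\xi\in E$. Among the components with $\xi\in[\Delta]\subseteq E$, choose one whose shortest word is as short as possible. If $\Delta$ contained a word $q\epsilon$ with $\epsilon\in\{0,1\}$ and $[q]\subseteq E$, we would have $\Delta=\Gamma_g(q)\epsilon$, and $\Gamma_g(q)$ would be a better choice. So the cones of the words of $\Delta$ are maximal cones of $E$, and $\wt_g(\xi)=|\Delta|\le\|E\|+1$.
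\end{proof}

\section{Recovering Pieces of a Conjugator}\label{sec:pieces}

Fix $N\ge1$, call a conjugator $x$ from $g$ to $h$ \emph{short} if $\|x\|\le N$, and put
\[
L=3N+2,\qquad S=N+nL.
\]
We first show that one suitable rule of a short conjugator determines it on an invariant clopen set. We then show that such a rule can be found among polynomially many candidates.

\subsection{Extending one rule}
The \emph{pair graph} has the pairs of words as vertices, and an edge from $(p,q)$ to $(g_i(p),h_i(q))$ whenever both entries are defined. A pair is \emph{large} if its component has at least $L$ vertices. This can be tested in polynomial time. The pairs $(ps,qs)$ are the \emph{extensions} of $(p,q)$, and extensions of large pairs are large. The \emph{root} of a large pair is the shortest large pair of which it is an extension. We find it by deleting common last letters for as long as the pair stays large.

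Consider the equivalence relation on large pairs generated by adjacency and by extension. We call its equivalence classes simply \emph{classes}. They depend only on $g$, $h$ and $N$.

For a conjugator $x$, call $(p,q)$ an \emph{$x$-pair} if $x(p)=q$. Neighbours and extensions of $x$-pairs are $x$-pairs. If the cones of the first entries of two large $x$-pairs meet, then one pair extends the other, so they lie in the same class.

\begin{lem}\label{lem:class}
Let $x$ be a short conjugator and let $\mathcal K$ be the class of a large $x$-pair.
\begin{enumerate}
\item[(i)] Every member of $\mathcal K$ is an $x$-pair.
\item[(ii)] The set $E=\bigcup_{(p,q)\in\mathcal K}[p]$ is clopen and $g$-invariant, and the partial conjugator $y=x|_E$ satisfies $\|y\|,\|y^{-1}\|\le S$.
\item[(iii)] The class $\mathcal K$ contains at most $S+1$ roots, and their entries have length at most $S$.
\end{enumerate}
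\end{lem}

\begin{proof}
(i) It suffices to show that a large pair $(p,q)$ is an $x$-pair if some extension $(ps,qs)$ is one. Every $(p',q')$ in the component of $(p,q)$ then satisfies $x(p's)=q's$. So $p'$ determines $q'$, and at least $L>N$ different words $p'$ occur. One of them lies outside $\Sing(x)$. For this word $x(p')s=q's$, so $(p',q')$ is an $x$-pair. Hence so is $(p,q)$.

(ii) and (iii). Call a word \emph{good} if it is the first entry of a large $x$-pair. Let $P$ be the set of words $p$ which are not good, but for which some $ps$ is good. This set is prefix-closed. We claim that $|P|\le S$.

At most $N$ words of $P$ lie in $\Sing(x)$. For any other $p\in P$, the component of $(p,x(p))$ has fewer than $L$ vertices. It must contain a pair whose first entry is in $\Sing(g)$ or whose second entry is in $\Sing(h)$. Otherwise appending any $s$ would map it onto the component of $(ps,x(p)s)$, and no $ps$ would be good. There are at most $n$ such $x$-pairs, so $|P|\le N+nL=S$.

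The first entry of a root in $\mathcal K$ is a minimal word outside $P$. This bounds the number of roots and the length of their first entries, and shows that $E$ is clopen. Next let $(p,q)\in\mathcal K$ and $\xi\in[p]$. For a long prefix $ps$ of $\xi$, the pair $(g_i(ps),h_i(qs))$ is defined and lies in $\mathcal K$. Hence $g_i(\xi)\in E$, and $E$ is invariant.

A word $p\in\Sing(y)$ is a proper prefix of the first entry of a member of $\mathcal K$. It is not good, since otherwise $(p,x(p))\in\mathcal K$ and $y(p)$ would be defined. Thus $\Sing(y)\subseteq P$. The bounds for $y^{-1}$ and for the second entries follow by exchanging $g$ with $h$ and $x$ with $x^{-1}$.
\end{proof}

\begin{lem}\label{lem:extend}
There is a polynomial time procedure which takes a pair of words and either fails or returns a partial conjugator $y$ with $\|y\|,\|y^{-1}\|\le S$. If the input is a large $x$-pair for a short conjugator $x$, it returns the map $y$ of Lemma \ref{lem:class}.
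\end{lem}

\begin{proof}
Fail if the pair is not large. Otherwise start a set $R$ with its root, and process each member $(p,q)$ of $R$ once, as follows. For each $i$, list the minimal words $s$ for which $g_i(ps)$ and $h_i(qs)$ are both defined. There are at most $n+1$ of them, of length at most $n$. For each of them add the root of $(g_i(ps),h_i(qs))$ to $R$. Fail as soon as $R$ has more than $S+1$ members or an entry longer than $S$. At the end, check that the rules $p\omega\mapsto q\omega$ with $(p,q)\in R$ define a partial conjugator satisfying the stated bounds. Return it if they do, and fail if not. All this takes time polynomial in $n$, $N$ and the length of the input pair.

Suppose that the input is a large $x$-pair, with class $\mathcal K$. Then $R$ always consists of roots in $\mathcal K$, so by Lemma \ref{lem:class}(iii) the loop runs to its end. At that point the set of extensions of members of $R$ is closed under adjacency, extension and taking roots. It is therefore all of $\mathcal K$, and $R$ is a table for $y$.
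\end{proof}

\subsection{Finding the first rule}
Large $x$-pairs arise as follows. Let $Q_0$ be a connected set of $L$ vertices of $\Gamma_g$, let $s$ be a word of length $N+n$, and let $x$ be short. Since $x$ is defined on all words of length at least $N$, for each $v\in Q_0s$ the word $x(v)$ is defined and has length at least $n$. So every $h_i$ is defined on $x(v)$, and the edges within $Q_0s$ lift to the pair graph. Therefore
\begin{equation}\label{eq:lift}
(v,x(v))\text{ is a large $x$-pair for every }v\in Q_0s.
\end{equation}
A priori there are exponentially many possible values of $x(v)$. The next lemma finds a $v$ for which there are few.

\begin{lem}\label{lem:seed}
Given a word $p$ with $|\Gamma_g(p)|\ge L$, we can list in polynomial time at most $nL$ pairs with the following property. For every short conjugator $x$, one of them is a large $x$-pair whose first entry has a prefix in $\Gamma_g(p)$.
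\end{lem}

\begin{proof}
Choose a connected set $Q_0$ of $L$ vertices of $\Gamma_g(p)$ and put $Q=Q_00^{N+n}$. Let $t$ be a longest word such that at least $N+1$ words of $Q$ end in $t$. A word ending in $t$ equals $t$ or ends in $0t$ or in $1t$. So at most $2N+1$ words of $Q$ end in $t$, and at least $N+1$ do not. Our list is
\[
\{(v,rt): v\in Q,\ r\in\Sing(h)\}.
\]

Let $x$ be short. Among $N+1$ words $v't\in Q$, some $v'$ lies outside $\Sing(x)$, and then $x(v't)=x(v')t$. So some word of $x(Q)$ ends in $t$. Now take $N+1$ words of $Q$ which do not end in $t$. If all their images ended in $t$, the same argument applied to $x^{-1}$ would give a contradiction. So some word of $x(Q)$ does not end in $t$.

As $Q$ is connected, there are $v\in Q$ and $i$ with $g_i(v)\in Q$ such that $x(v)=rt$ for some $r$, while $x(g_i(v))=h_i(rt)$ does not end in $t$. This forces $r\in\Sing(h_i)$. The pair $(v,rt)$ is thus on the list, and it is large by \eqref{eq:lift}.
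\end{proof}

\begin{prop}\label{prop:list}
In time polynomial in $n$ and $N$ we can compute a set $Y$ of partial conjugators $y$, with $\|y\|,\|y^{-1}\|\le S$, which has the following property. If $x$ is a short conjugator and $\wt_g(\xi)>S+1$, then some $y\in Y$ is a restriction of $x$ with $\xi\in\dom y$.
\end{prop}

\begin{proof}
For each $p\in\Sing(g)$ with $|\Gamma_g(p0^S)|\ge L$, apply Lemma \ref{lem:seed} to $p0^S$. Run the procedure of Lemma \ref{lem:extend} on all the resulting pairs, and let $Y$ be the set of outputs.

Let $x$ and $\xi$ be as stated. As $\wt_g(\xi)\ge L$, by \eqref{eq:lift} some prefix of $\xi$ is the first entry of a large $x$-pair. Let $\mathcal K$ be its class, and let $E$ and $y$ be as in Lemma \ref{lem:class}. Then $\xi\in E$ and $\|E\|\le\|y\|\le S$, so Lemma \ref{lem:anchor} gives $p\in\Sing(g)$ with $[p]\subseteq E$. By Lemma \ref{lem:class}(iii), the word $p0^S$ extends the first entry of a root in $\mathcal K$. It is therefore the first entry of a large $x$-pair, and $|\Gamma_g(p0^S)|\ge L$.

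One of the pairs listed for $p0^S$ is a large $x$-pair $(v,x(v))$ such that $v$ has a prefix in $\Gamma_g(p0^S)$. By invariance $[v]\subseteq E$, so this pair belongs to $\mathcal K$. On this pair the procedure returns $y$.
\end{proof}

\section{Recovering the Shared Secret Key in $V$}\label{sec:key}

The members of $Y$ overlap, and we do not know which of them come from the same conjugator. We cut them down until choosing among them becomes a matching problem. Put
\[
\Theta=n^2S+1,
\]
and let $H_g$ and $H_h$ be the sets of points of weight greater than $\Theta$ for $g$ and for $h$.

\subsection{Gluing the pieces}

\begin{lem}\label{lem:cells}
In polynomial time we can partition $H_g$ and $H_h$ into nonempty clopen \emph{cells}, invariant under $g$ and $h$ respectively and fewer than $n$ in all, with the following property. If $y\in Y$ and a cell $D$ of $H_g$ meets $\dom y$, then $D\subseteq\dom y$ and $y(D)$ is a cell of $H_h$.
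\end{lem}

\begin{proof}
We build a list $\mathcal E_g$ of $g$-invariant clopen sets and a list $\mathcal E_h$ of $h$-invariant clopen sets, each starting as $\{\Can\}$. The cells of $H_g$ are the nonempty intersections of $H_g$ with the atoms of the Boolean algebra generated by $\mathcal E_g$, and likewise for $h$. A set \emph{splits} a cell if it contains some but not all of its points. A step is one of the following operations, where $y\in Y$:
\begin{itemize}
\item add to $\mathcal E_g$ a set $y^{-1}(E)$, with $E\in\mathcal E_h$, which splits a cell of $H_g$;
\item add to $\mathcal E_h$ a set $y(E\cap\dom y)$, with $E\in\mathcal E_g$, which splits a cell of $H_h$.
\end{itemize}
We perform steps for as long as possible.

By \eqref{eq:sizes}, the set added at step $j$ has size at most $jS$. So after at most $n$ steps every atom has size at most $n^2S=\Theta-1$. By Lemma \ref{lem:anchor}, an atom for $g$ which meets $H_g$ then contains the cone of a word of $\Sing(g)$, and likewise for $h$. The atoms on each side are disjoint, so there are at most $|\Sing(g)|+|\Sing(h)|<n$ cells. Each step increases the number of cells. Hence the process stops after fewer than $n$ steps, and it takes polynomial time.

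Suppose now that a cell $D$ meets $\dom y=y^{-1}(\Can)$. No set $y^{-1}(E)$ with $E\in\mathcal E_h$ splits $D$. So $D\subseteq\dom y$, and by \eqref{eq:weight} the image $y(D)$ lies in a single cell $D'$ of $H_h$. In the same way $y^{-1}$ maps all of $D'$ into a single cell, which must be $D$. Thus $y(D)=D'$.
\end{proof}

We call the maps $y|_D\colon D\to y(D)$ of this lemma \emph{moves}. Since $\Theta\ge S+1$, Proposition \ref{prop:list} shows that
\begin{equation}\label{eq:moves}
\text{a short conjugator restricts to a move on every cell of }H_g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:search}]
Compute $Y$, the cells and the moves. Suppose that a short conjugator $x$ exists. Form the bipartite graph whose vertices are the cells of $H_g$ and of $H_h$ and whose edges are the moves. By \eqref{eq:weight} and \eqref{eq:moves} it has a perfect matching. Compute any perfect matching. The union of its moves is a partial conjugator from $H_g$ onto $H_h$.

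Next apply Lemma \ref{lem:light} to $g$ and to $h$. The graphs $\tau$ listed for $g$ are, up to isomorphism, the Schreier graphs of the orbits in $\Can\setminus H_g$. The map $x$ carries these orbits isomorphically onto the orbits in $\Can\setminus H_h$, so the two lists agree up to isomorphism. Identify them. The two bijections of Lemma \ref{lem:light} then give a partial conjugator from $\Can\setminus H_g$ onto $\Can\setminus H_h$.

The union of these two partial conjugators is an element of $V$ which conjugates $g$ to $h$. If there is no perfect matching, or if the two lists differ, the algorithm reports failure. There are at most $n^2L$ calls to the procedure of Lemma \ref{lem:extend}, and $L,S,\Theta$ are polynomial in $n$ and $N$. So the running time is polynomial whether or not a short conjugator exists.
\end{proof}

\subsection{Outline of the attack}
Let $X_A$ and $X_B$ be the public generating tuples.
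\begin{enumerate}
\item Eve forms $g=(X_B,wX_Aw^{-1})$ and $h=(X_B,u_1X_Au_1^{-1})$.
\item For $N=1,2,4,\dots$ she runs the algorithm of Theorem \ref{thm:search}, until it returns a conjugator $a$.
\item She puts $b=w^{-1}a^{-1}u_1$ and outputs $(a,b)$ and $au_2b$.
\end{enumerate}

\subsection{Complexity of the attack}
The tuples $g,h$ have total size $O(M^2)$. By Lemma \ref{lem:reduction}, $a_1$ is a conjugator from $g$ to $h$, so step (2) ends with $N\le2\|a_1\|+1$. Its running time, and therefore the size of $a$, is polynomial in $M+\|a_1\|$. By Lemma \ref{lem:reduction} again, $(a,b)$ is an equivalent key, so $au_2b=K$. This proves Theorem \ref{thm:V}. We have not tried to optimize the degree of the polynomial.

\section{Recovering the Shared Secret Key in $F$ in Linear Time}\label{sec:F}

We now view $F$ as acting on $[0,1]$. For an interval $I$ with dyadic endpoints, $PL_2(I)$ is the group of elements of $F$ supported in $I$. Following \cite{kama}, we call $f\in PL_2(I)$ an \emph{almost one-bump function on $I$} if it fixes no dyadic point in the interior of $I$.

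\begin{thm}[Kassabov-Matucci \cite{kama}; see also {\cite[Theorem 8.1]{mat}}]\label{thm:km}
For every finitely generated $A\le F$ there is a partition of $[0,1]$ into finitely many intervals $I$ with dyadic endpoints such that $C_F(A)=\prod_I C_I$, where each $C_I\le PL_2(I)$ is trivial, infinite cyclic, or all of $PL_2(I)$.
\end{thm}

We may assume that the generator $f$ of each infinite cyclic factor $C_I$ is an almost one-bump function on $I$. Indeed, after splitting off trivial factors, $I$ is the smallest closed interval containing the support of $f$. If $f$ fixed a dyadic interior point of $I$, the boundary of its fixed set would contain such a point $d$. The group $A$ preserves this finite boundary, so it fixes $d$. The parts of $f$ on the two sides of $d$ would then generate a copy of $\mathbb Z^2$ in $C_I$.

In this section an element of $F$ is \emph{small} if its size is $O(M)$, and a dyadic number is \emph{small} if it has $O(M)$ binary digits. Tree pairs are multiplied by overlaying the two middle trees, and are reduced in one pass through the leaves. So products, inverses and values of small elements at small numbers are small and are found in time $O(M)$. By subdividing trees along the paths to the endpoints, we can within the same time restrict a small element to an interval with small endpoints, or splice a bounded number of such restrictions. We can also construct a map with dyadic breakpoints and slopes powers of $2$ between two such intervals, by adding carets until both have the same number of leaves.

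\subsection{Finding exponents}

\begin{lem}\label{lem:point}
Fix an almost one-bump function $f$ on $I$. Let $\alpha,\beta$ be small dyadic points in the interior of $I$, with $f^m(\alpha)=\beta$ for some $m\in\mathbb Z$. Then $m$ is unique, $|m|=O(M)$, and $m$ and $f^m$ can be computed in time $O(M)$.
\end{lem}

\begin{proof}
The exponent is unique because $f(\alpha)\ne\alpha$. The map $f$ has finitely many fixed points in $I$, all rational. The points $\alpha,\beta$ lie between two consecutive ones, at distance at least $2^{-O(M)}$ from both. Near each end of this gap $f$ is affine, with slope at least $2$ or at most $1/2$, and an orbit crosses the rest of the gap in a bounded number of steps. So $|m|=O(M)$.

To find $m$, iterate $f$ and $f^{-1}$ in parallel, starting from $\alpha$. Store each current point as a stack of digits, with the leading digit on top. One iteration changes a bounded number of entries at the top. We can therefore update in constant time the length of the longest bottom segment shared with the stack of $\beta$, and so detect equality. Finally, $\|f^j\|\le|j|\,\|f\|$, so repeated squaring gives $f^m$ in time $O(M)$.
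\end{proof}

\begin{lem}\label{lem:twosided}
Fix almost one-bump functions $f$ on $I$ and $e$ on $J$. Let $w,u\in F$ be small, with $w(J)=u(J)=I$. If the equation $f^mw=ue^l$ on $J$ has an integer solution $(m,l)$, then one with $|m|,|l|=O(M)$ can be found in time $O(M)$.
\end{lem}

\begin{proof}
After inverting $f$ or $e$ if necessary, their slopes at the left ends of $I$ and $J$ are $2^\lambda$ and $2^\mu$ with $\lambda,\mu>0$. Comparing slopes at the left end of $J$ gives $m\lambda-l\mu=\sigma$ for a known integer $\sigma=O(M)$. The solutions of this equation are $(m_0,l_0)+j(m_1,l_1)$ with $j\in\mathbb Z$, where $m_0,l_0=O(M)$ and $m_1,l_1$ are positive constants with $m_1\lambda=l_1\mu$. Put $f_1=f^{m_1}$, $e_1=e^{l_1}$, $w'=f^{m_0}w$ and $u'=ue^{l_0}$. We must find $j$ with
\begin{equation}\label{eq:j}
u'=f_1^jw'e_1^{-j}\quad\text{on }J.
\end{equation}

For $v\in\{w',u'\}$, the element $z(v)=e_1^{-1}v^{-1}f_1v$ is small, is supported in $J$, and is the identity near the left end of $J$. If $z(w')=1$, the right side of \eqref{eq:j} does not depend on $j$, and we take $j=0$. Otherwise note that \eqref{eq:j} implies $z(u')=e_1^jz(w')e_1^{-j}$. Let $\delta(v)$ be the first breakpoint of $z(v)$. It is a small dyadic point in the interior of $J$, which we read off the tree pair. We have $\delta(u')=e_1^j(\delta(w'))$, and Lemma \ref{lem:point} gives the only possible $j$.
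\end{proof}

\subsection{The attack}

\begin{prop}\label{prop:coset}
Fix centralizers $P,Q$ of two finitely generated subgroups of $F$. Given small $w,u\in F$ with $u\in PwQ$, we can find $a\in P$ and $b\in Q$ with $awb=u$ in time $O(M)$.
\end{prop}

\begin{proof}
It suffices to find $c$ in the nonempty set $Pw\cap uQ$, and to put $a=cw^{-1}$ and $b=c^{-1}u$. Take the partitions of Theorem \ref{thm:km}. The \emph{blocks} are the intervals $w^{-1}(I)$, with $I$ in the partition for $P$, and the intervals $J$ in the partition for $Q$. A block is \emph{rigid} if its factor is trivial or infinite cyclic. An element $c\in F$ lies in $Pw\cap uQ$ exactly when the following conditions hold:
\begin{itemize}
\item $c=w$ at the endpoints of each block $w^{-1}(I)$, and if its factor is $\langle f\rangle$, then $c=f^mw$ on this block for some $m$;
\item $c=u$ at the endpoints of each block $J$, and if its factor is $\langle e\rangle$, then $c=ue^l$ on this block for some $l$.
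\end{itemize}
Here $f$ and $e$ may be trivial. The set $D$ of endpoints of blocks consists of a bounded number of small points, and all solutions $c$ take the same known values on $D$.

Suppose that all solutions take the same known small value at a small interior point of a rigid block. By Lemma \ref{lem:point} they then agree on the whole block, and we can compute their restriction to it in time $O(M)$.

Join two rigid blocks if their interiors meet, and treat each connected family separately. If some block of the family has a point of $D$ in its interior, the previous paragraph determines $c$ on that block. This gives the value of $c$ at the midpoint of its intersection with any adjacent block. After a bounded number of such steps, $c$ is determined on the whole family.

Otherwise the family occupies a single interval between consecutive points of $D$. If it consists of one block, we take the exponent $0$. If it consists of two coinciding blocks, then either one factor is trivial and $c$ is known there, or Lemma \ref{lem:twosided} applies.

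On each remaining interval between consecutive points of $D$, only the end values of $c$ are prescribed. They are in increasing order because a solution exists, and we construct any small map with these end values. Splicing all the pieces gives an element $c$ satisfying both conditions, in total time $O(M)$.
\end{proof}

Theorem \ref{thm:F} follows by taking $P=C_F(B)$, $Q=C_F(A)$ and $u=u_1$, and then computing $K=au_2b$.

\section{Comments and Alternatives to the Protocol}\label{sec:comments}

\subsection{The Ko-Lee protocol}
In the form of this protocol considered in \cite{mat}, the messages are $u_1=a_1wa_2$ and $u_2=b_1wb_2$, with $a_1,a_2\in A$ and $b_1,b_2\in B$, and the key is $K=b_1u_1b_2$. If $a,a'$ centralize $B$ and $awa'=u_1$, then $au_2a'=K$. Apply Lemma \ref{lem:reduction} with $X=X'=X_B$, or Proposition \ref{prop:coset} with $P=Q=C_F(B)$. This recovers $K$ within the time bounds of Theorems \ref{thm:V} and \ref{thm:F}.

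\subsection{Protocols without commuting subgroups}
For these we need one more consequence of Section \ref{sec:key}.

\begin{prop}\label{prop:centralizer}
Given a tuple $g$ in $V$ and $N\ge1$, we can compute a finite set $Z\subseteq C_V(g)$ such that $\langle Z\rangle$ contains every $x\in C_V(g)$ with $\|x\|\le N$. The time is polynomial in $N$ and the total size of $g$.
\end{prop}

\begin{proof}
Run the construction of Section \ref{sec:key} with $h=g$. The identity is a short conjugator, so by \eqref{eq:moves} the two partitions into cells coincide. We divide $\Can$ into clopen parts preserved by every short $x$, and give generators for each part, extended by the identity elsewhere.

Let $D_1,\dots,D_m$ be a maximal family of cells connected by moves. Choose maps $\phi_j\colon D_1\to D_j$ composed of fewer than $n$ moves and inverses of moves, with $\phi_1=\mathrm{id}$. They identify the union of the family equivariantly with $\{1,\dots,m\}\times D_1$. Put in $Z$ the transpositions of the first factor and, for every move $y\colon D_j\to D_l$, the map $\phi_l^{-1}y\phi_j$ of $D_1$. By \eqref{eq:moves}, a short $x$ acts on this part as $(j,\xi)\mapsto(\pi(j),z_j(\xi))$, where $\pi$ is a permutation and each $z_j$ is one of the listed maps of $D_1$. Such a map lies in $\langle Z\rangle$.

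The other parts are the sets $\tau\times\Can$ of Lemma \ref{lem:light}. An element of $C_V(g)$ permutes the orbits $\tau\times\{\omega\}$ by isomorphisms. So it acts as $(v,\omega)\mapsto(\alpha_\omega(v),f(\omega))$, where $f\in V$ and $\omega\mapsto\alpha_\omega\in\operatorname{Aut}(\tau)$ is locally constant. Put in $Z$ a fixed finite generating set of $V$, acting on the second factor, and the at most $\Theta$ automorphisms of $\tau$, acting on $\tau\times[0]$. Conjugates of the latter give any automorphism on any $\tau\times[p]$ with $p$ nonempty, and products of these give every locally constant function.
\end{proof}

\begin{thm}
Over any subgroup of $V$, the shared keys of the Anshel-Anshel-Goldfeld protocol \cite{aag} and of the centralizer protocol \cite{su2} can be computed from the public data and a bound $N$ on the sizes of the private keys. The algorithm is deterministic, and its time is polynomial in $N$ and the total size of the public data.
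\end{thm}

\begin{proof}
We follow Tsaban's argument \cite{tsaban}, with Theorem \ref{thm:search} and Proposition \ref{prop:centralizer} in place of linear algebra.

In the first protocol the tuples $X_A,X_B$ are arbitrary. The private keys are $x\in\langle X_A\rangle$ and $y\in\langle X_B\rangle$, the messages are $xX_Bx^{-1}$ and $yX_Ay^{-1}$, and $K=xyx^{-1}y^{-1}$. Eve finds a conjugator $\bar y$ from $X_A$ to $yX_Ay^{-1}$. The unknown element $d=y^{-1}\bar y$ centralizes $X_A$ and has size at most $N+\|\bar y\|$. So she can compute $Z\subseteq C_V(X_A)$ with $d\in\langle Z\rangle$. Now $x$ is a conjugator from $(X_B,Z)$ to $(xX_Bx^{-1},Z)$, so she can find such a conjugator $\bar x$. It commutes with $d$ and satisfies $\bar xy\bar x^{-1}=xyx^{-1}$. Hence
\[
\bar x\bar y\bar x^{-1}\bar y^{-1}=\bar xyd\bar x^{-1}d^{-1}y^{-1}=\bar xy\bar x^{-1}y^{-1}=K.
\]

In the second protocol Alice picks $a_1$ and publishes a tuple $X_B$ commuting with it, and Bob picks $b_2$ and publishes a tuple $X_A$ commuting with it. The messages are $u_1=a_1wa_2$ and $u_2=b_1wb_2$, with $a_2\in\langle X_A\rangle$ and $b_1\in\langle X_B\rangle$, and $K=b_1u_1b_2$. Eve computes $Z\subseteq C_V(X_A)$ with $b_2\in\langle Z\rangle$. Since $a_2$ centralizes $Z$, Lemma \ref{lem:reduction} and Theorem \ref{thm:search} give her $a\in C_V(X_B)$ and $a'\in C_V(Z)$ with $awa'=u_1$. Then $au_2a'=b_1(awa')b_2=K$.
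\end{proof}

\subsection{A comment on the size of the keys}
In view of Theorem \ref{thm:F}, one may ask whether the time in Theorem \ref{thm:V} can be made polynomial in $M$ alone. It cannot, since there may not be enough time to write down $K$.

\begin{prop}\label{prop:big}
For every $m\ge1$ there is an instance of the protocol of Section \ref{sec:protocol} in $V$ for which the eavesdropper's data have total size $O(m)$ and $\|K\|\ge2^m$.
\end{prop}

\begin{proof}
List the words of length $m+2$ in three groups: first those of the form $00v$, then $01v$, then $1v$. Order each group by the value of $v$ as a binary integer with its least significant digit first. Let $t\in V$ send each word to the next one, cyclically. It is given by $3m+4$ rules: the rules $r1^j0\mapsto r0^j1$, for $r\in\{00,01,1\}$ and $0\le j\le m+1-|r|$, and one rule for the last word of each group.

Let $A=B=\langle t\rangle$, and let $w$ exchange the prefixes $000$ and $001$. Put $x=t^{2^m}$, and take $a_1=b_2=x$ and $b_1=a_2=x^{-1}$. The element $x$ sends $00v$ to $01v$, so $u_1=u_2=xwx^{-1}$ exchanges the prefixes $010$ and $011$. The element $x^2$ sends $00v$ to $1v0$. So $K=x^2wx^{-2}$ moves $1v0$ and fixes $1v1$ for every $v$ of length $m$. All the $2^m$ words $1v$ therefore lie in $\Sing(K)$.
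\end{proof}

\begin{rem}
The private keys in Proposition \ref{prop:big} are exponentially large powers of $t$. Our bounds for $V$ are polynomial when the keys are written out as tree pairs or as words, as they are in \cite{su}. They do not cover a variant in which such keys are only ever stored in compressed form. Likewise, Theorem \ref{thm:search} does not decide simultaneous conjugacy in $V$ in time polynomial in the tuples alone.
\end{rem}

\begin{thebibliography}{99}

\bibitem{aag}
I.~Anshel, M.~Anshel, and D.~Goldfeld.
\newblock An algebraic method for public-key cryptography.
\newblock {\em Math. Res. Lett.}, 6:287--291, 1999.

\bibitem{bdr}
N.~Barker, A.J.~Duncan, and D.M.~Robertson.
\newblock The power conjugacy problem in Higman-Thompson groups.
\newblock arXiv:1503.01032.

\bibitem{bema}
J.~Belk and F.~Matucci.
\newblock Conjugacy and dynamics in Thompson's groups.
\newblock {\em Geom. Dedicata}, 169:239--261, 2014.

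\bibitem{bleak}
C.~Bleak, H.~Bowman, A.~Gordon Lynch, G.~Graham, J.~Hughes, F.~Matucci, and E.~Sapir.
\newblock Centralizers in the R.~Thompson group $V_n$.
\newblock {\em Groups Geom. Dyn.}, 7:821--865, 2013.

\bibitem{bdpr}
C.~Bodart, D.~D'Angeli, D.~Perego, and E.~Rodaro.
\newblock A graph-theoretical characterisation of subgroups of Thompson's group $V$.
\newblock arXiv:2608.02111.

\bibitem{cfp}
J.W.~Cannon, W.J.~Floyd, and W.R.~Parry.
\newblock Introductory notes on Richard Thompson's groups.
\newblock {\em Enseign. Math. (2)}, 42:215--256, 1996.

\bibitem{higman}
G.~Higman.
\newblock {\em Finitely presented infinite simple groups}.
\newblock Notes on Pure Mathematics 8, Australian National University, Canberra, 1974.

\bibitem{hsz}
J.~Hyde, R.~Skipper, and M.C.B.~Zaremsky.
\newblock Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$.
\newblock arXiv:2605.20564.

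\bibitem{ktt}
A.~Kalka, M.~Teicher, and B.~Tsaban.
\newblock The double coset problem for parabolic subgroups of braid groups.
\newblock arXiv:1402.5541.

\bibitem{kama}
M.~Kassabov and F.~Matucci.
\newblock The simultaneous conjugacy problem in groups of piecewise linear functions.
\newblock {\em Groups Geom. Dyn.}, 6:279--315, 2012.

\bibitem{kolee}
K.H.~Ko, S.J.~Lee, J.H.~Cheon, J.W.~Han, J.~Kang, and C.~Park.
\newblock New public-key cryptosystem using braid groups.
\newblock In {\em CRYPTO 2000}, Lecture Notes in Comput. Sci. 1880, pages 166--183.

\bibitem{mat}
F.~Matucci.
\newblock Cryptanalysis of the Shpilrain-Ushakov protocol for Thompson's group.
\newblock {\em J. Cryptology}, 21:458--468, 2008. arXiv:math/0607184.

\bibitem{mr}
A.~Myasnikov and V.~Roman'kov.
\newblock A linear decomposition attack.
\newblock arXiv:1412.6401.

\bibitem{rst2}
D.~Ruinskiy, A.~Shamir, and B.~Tsaban.
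\newblock Length-based cryptanalysis: the case of Thompson's group.
\newblock {\em J. Math. Cryptol.}, 1:359--372, 2007.

\bibitem{rst3}
D.~Ruinskiy, A.~Shamir, and B.~Tsaban.
\newblock Cryptanalysis of group-based key agreement protocols using subgroup distance functions.
\newblock In {\em PKC 2007}, Lecture Notes in Comput. Sci. 4450, pages 61--75.

\bibitem{su}
V.~Shpilrain and A.~Ushakov.
\newblock Thompson's group and public key cryptography.
\newblock In {\em ACNS 2005}, Lecture Notes in Comput. Sci. 3531, pages 151--163.

\bibitem{su2}
V.~Shpilrain and A.~Ushakov.
\newblock A new key exchange protocol based on the decomposition problem.
\newblock Cryptology ePrint Archive, Paper 2005/447.

\bibitem{tsaban}
B.~Tsaban.
\newblock Polynomial-time solutions of computational problems in noncommutative-algebraic cryptography.
\newblock {\em J. Cryptology}, 28:601--622, 2015.

\end{thebibliography}

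\end{document}
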